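\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fD}{\mathfrak{D}}
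\newcommand{\Nm}{\mathrm{N}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ind}{Ind}

\title[Spanning homology with flat tori]{Spanning the homology of manifolds covered by products of hyperbolic planes with flat tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every Riemannian manifold of finite volume covered by $(\Hy^2)^r$ has a tower of finite coverings in which embedded flat totally geodesic $r$-tori span asymptotically all of the rational homology in degree $r$. For congruence subgroups of the adjoint group of a quaternion algebra and $r\ge2$, we determine the span of the immersed flat tori exactly: it is the whole group $H_r(M;\Q)$ if $r$ is odd, and it has codimension $\binom{r}{r/2}$ if $r$ is even.
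\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Consider a manifold $M=\Gamma\backslash(\Hy^2)^r$ of finite volume, where each factor has curvature $-1$. Basic examples are the Hilbert modular varieties $Y(\fa)$, for which $\Gamma$ is the image of the principal congruence subgroup of level $\fa$ in $\SL_2(\OO_F)$ and $F$ is totally real of degree $r$. Almost all of the rational homology of a deep covering of $M$ lies in degree $r$. This is also the dimension of the maximal flats, so one may ask how much of it comes from compact flat totally geodesic submanifolds.

Avramidi and Nguyen-Phan \cite{ANP} found arbitrarily many independent flat cycles in coverings of $\SL_m(\Z)\backslash\SL_m(\R)/\SO(m)$ and asked how fast their span grows. Zschumme \cite[Theorem~1.1]{Z} proved that every $M$ as above has finite coverings with arbitrarily many independent compact flat submanifolds of dimension $r$. The best quantitative result that we know of is due to Studenmund and Tshishiku \cite{ST}: for infinitely many primes $\fp$, flat cycles span a subspace of $H_r(Y(\fp^\ell);\Q)$ of dimension at least $c\vol(Y(\fp^\ell))^{1/3}$. The Betti number $b_r$ grows linearly in the volume, and they ask whether the exponent $1/3$ is sharp.

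Our main theorem has the same hypothesis as Zschumme's and attains both the optimal exponent and the optimal constant:

\begin{theorem}\label{thm:main}
Let $M$ be a finite-volume Riemannian manifold covered by $(\Hy^2)^r$. There is a tower of connected finite coverings $M_j\to M$ of unbounded degree such that $M_j$ contains $N_j$ embedded oriented flat totally geodesic $r$-tori with linearly independent classes in $H_r(M_j;\Z)$, where
\[
\lim_{j\to\infty}\frac{N_j}{b_r(M_j)}=1\qquad\text{and}\qquad\lim_{j\to\infty}\frac{N_j}{\vol(M_j)}=\frac1{(2\pi)^r}.
\]
\end{theorem}

No congruence condition is needed here. Under such a condition, and if we allow immersed tori, we can find the span without passing to a covering. Let $\Lambda$ be a maximal order in a quaternion algebra over a totally real field that is split at exactly $r$ real places. We call a lattice in $\PSL_2(\R)^r$ an \emph{adjoint congruence lattice} if, for some such $\Lambda$ and some nonzero ideal $\fa$, it contains the image of
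\begin{equation}\label{eq:congruence}
\{x\in\Lambda:\nrd(x)=1\text{ and $x$ is a scalar modulo }\fa\Lambda\}.
\end{equation}

\begin{theorem}\label{thm:exact}
Let $r\ge2$, let $\Gamma$ be a torsion-free adjoint congruence lattice, and let $M=\Gamma\backslash(\Hy^2)^r$. A class in $H^r(M;\C)$ vanishes on all immersed flat totally geodesic $r$-tori if and only if it is a polynomial in the area forms of the $r$ factors. Hence these tori span $H_r(M;\Q)$ if $r$ is odd, and a subspace of codimension $\binom r{r/2}$ if $r$ is even.
\end{theorem}

A scalar with square $1$ modulo $\fp^{2\ell}$ is $\pm1$ modulo $\fp^\ell$. So Theorem~\ref{thm:exact} applies to all the manifolds $Y(\fp^\ell)$, and for immersed tori the true exponent in the question of Studenmund and Tshishiku is $1$. Their cycles are embedded. For embedded tori we obtain the exponent $1$ in the towers of Theorem~\ref{thm:main}, and we make no claim about prime power towers. We also leave open whether Theorem~\ref{thm:exact} holds for all irreducible lattices.

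We begin the proof of Theorem~\ref{thm:main} with the reduction used in \cite{Z}. In a tower of normal coverings whose fundamental groups intersect trivially, $b_r/\vol$ tends to $(2\pi)^{-r}$ by L\"uck's approximation theorem and the proportionality of $L^2$-Betti numbers \cite{Lu,Ga}. It therefore suffices to find such a tower over a finite covering of $M$ with $N_j\sim\vol(M_j)/(2\pi)^r$. Some finite covering of $M$ is a product of irreducible manifolds, so by the K\"unneth theorem we may assume that $M$ is irreducible. If $r=1$, any such tower works: the number of cusps is $o(\vol)$, and a surface of genus $g$ has $2g$ independent simple closed geodesics. If $r\ge2$, then by Margulis' arithmeticity theorem the lattice comes from a quaternion algebra (see \cite[Sections~2 and~3]{Z}).

In that case we do not compute an intersection matrix. We construct many short tori such that two of them rarely meet twice, and we show by a second moment estimate that a cuspidal harmonic form with zero periods on all of them is small at every point. The control of intersections by congruences goes back to Millson and Raghunathan \cite{MR}, and it is also the basis of \cite{ANP,Z,ST}.

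Section~\ref{sec:lattices} fixes notation. In Section~\ref{sec:levels} we construct the levels of our tower. Section~\ref{sec:periods} proves Theorem~\ref{thm:exact} using Waldspurger's formula. Section~\ref{sec:tori}, which does not depend on Section~\ref{sec:periods}, completes the proof of Theorem~\ref{thm:main}.

\section{Quaternionic lattices and their cohomology}\label{sec:lattices}

From now on $r\ge2$. Let $F$ be totally real with embeddings $\sigma_1,\dots,\sigma_d$ and adele ring $\A$. Let $D$ be a quaternion algebra over $F$ that is split at $\sigma_i$ exactly for $i\le r$, and fix splittings at these places. We write $\Nm$ for the absolute norm of an ideal. Let $\bG$ be the adjoint $F$-group with $\bG(F)=D^\times/F^\times$. The group $\bG(F)$ acts on $D$ by conjugation, and on $X=(\Hy^2)^r$ through $\PGL_2(\R)^r$. We put $G=\PSL_2(\R)^r$ and $\bG(F)^+=\bG(F)\cap G$.

We identify $G$ with the product of the unit tangent bundles of the factors of $X$. The diagonal subgroup $A=\{a_t:t\in\R^r\}$ then acts on the right by the $r$ geodesic flows, and each coset $gA$ projects to an oriented maximal flat. For an $r$-form $\alpha$ on $X$, let $f_\alpha(g)$ be its value on the $r$ unit vectors given by $g$. Thus $\alpha$ restricts to $f_\alpha(ga_t)\,dt$ on this flat. A \emph{flat cycle} in $\Gamma\backslash X$ is the quotient of a maximal flat by a subgroup of $\Gamma$ acting on it as a lattice of translations. These are the immersed tori of Theorem~\ref{thm:exact}.

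For $\epsilon\in\{\pm1\}^r$, let $z^\epsilon_i$ be $z_i$ or $\bar z_i$ according to the sign $\epsilon_i$, and put $dz^\epsilon=dz_1^\epsilon\wedge\dots\wedge dz_r^\epsilon$. We use the following theorem of Matsushima--Shimura \cite{MS} and Harder (see \cite[Chapter~III]{Fr} and \cite{Ha}).

\begin{theorem}\label{thm:cohomology}
Let $\Gamma\subset\bG(F)^+$ be a torsion-free arithmetic group. Then
\[
H^r(\Gamma\backslash X;\C)=H_{\rm inv}\oplus H_{\rm cusp}\oplus H_{\rm Eis}.
\]
The products of $r/2$ distinct area forms are a basis of $H_{\rm inv}$, which is zero for odd $r$. The space $H_{\rm cusp}$ is identified with the space of $\Gamma$-invariant forms $\sum_\epsilon h_\epsilon\,dz^\epsilon$, where each $h_\epsilon$ is holomorphic in $z^\epsilon$ and has zero constant term at every cusp. The space $H_{\rm Eis}$ is given by the holomorphic Eisenstein series of parallel weight two, and its dimension is the number of cusps.
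\end{theorem}

Cusps occur only for $D=M_2(F)$. The area forms restrict to zero on every flat, so $H_{\rm inv}$ vanishes on all flat cycles.

\section{Relative units and the choice of levels}\label{sec:levels}

Let $K/F$ be a quadratic extension in which, among the real places, exactly $\sigma_1,\dots,\sigma_r$ split. Put
\[
K^1=\{\tau\in K:\tau\bar\tau=1\},\qquad\E=K^1\cap\OO_K,\qquad\E_n=\{u\in\E:u\equiv1\bmod n\}.
\]
By Dirichlet's theorem, $\E$ has rank $r$ and is cocompact in the group of elements of relative norm one in $K\otimes_\Q\R$. A torus attached to $K$ has short lifts to level $n$ if $[\E:\E_n]$ is small. Moduli with this kind of property were used by Rohrlich \cite{Ro} for nonvanishing of $L$-values. We need them at all scales at once. The next lemma combines Erd\H{o}s' argument on shifted primes \cite{Er} with the proof of Chevalley's theorem \cite{Ch}.

\begin{lemma}\label{lem:primes}
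There is a set $\PP$ of rational primes unramified in $K$ such that the integers $n_y=\prod_{p\in\PP,\,p\le y}p$ have the following properties.
\begin{enumerate}
\item $\log n_y\gg y^{1/2}$ for large $y$, and $\sum_{p\in\PP}p^{-\beta_0}<\infty$ for some $0<\beta_0<1$.
\item $[\E:\E_{n_y}]=n_y^{o(1)}$ as $y\to\infty$.
\item Given a finitely generated group $E\subset K^\times$ and integers $m,y_0\ge1$, there is $y$ such that every $x\in E$ with $x\equiv1\bmod n_y/n_{y_0}$ lies in $E^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $0<\eta<1/2$. If $p\in(y,2y]$ and $p-1$ has a prime factor $q>p^{1-\eta}$, then $p=kq+1$ with $k\le(2y)^\eta$. By the upper bound sieve \cite[Theorem~3.12]{HR}, for large $y$ the number of such $p$ is
\[
\ll\sum_{k\le(2y)^\eta}\frac{y}{\phi(k)\log^2y}\ll\frac{\eta y}{\log y},
\]
with absolute constants. The primes that split completely in $K$ have positive density. So for a small fixed $\eta$ and every large $j$, we can select $\lfloor2^{j(1-\eta/2)}\rfloor$ completely split primes $p\in(2^j,2^{j+1}]$ such that $p-1$ has no prime factor above $p^{1-\eta}$. Let $\PP_1$ be the set of selected primes.

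By the Grunwald--Wang theorem \cite[Chapter~X]{AT}, if $x\in K^\times$ is not an $l$th power, then there are infinitely many primes of $K$ at which it is not a $2l$th power. There are countably many such pairs $(x,l)$. Choose unramified primes $p_j\ge2^j$ so that, for each pair, infinitely many $p_j$ lie below such a prime of $K$. Let $\PP=\PP_1\cup\{p_1,p_2,\dots\}$.

We have $\log n_y\gg y^{1-\eta/2}$, and (1) holds with any $\beta_0\in(1-\eta/2,1)$. The least common multiple of the numbers $p-1$ with $p\in\PP_1$, $p\le y$, is at most $y^{\pi(y^{1-\eta})}$. Hence $\log[\E:\E_{n_y}]\ll y^{1-\eta}+\log^2y$, which gives (2).

For (3), let $E'$ be the group of elements of $K^\times$ having a positive power in $E$. It is finitely generated; put $l=m[E':E]$. Take representatives of $E/E^{2l}$. For each one that is not an $l$th power in $K$, pick $p_j>\max(y_0,2l)$ below a prime at which it is not a $2l$th power. Let $y$ exceed these $p_j$. If $x\in E$ is $1$ modulo $n_y/n_{y_0}$, then by Hensel's lemma it is a $2l$th power at all of the chosen primes. So its representative, and $x$ itself, is an $l$th power in $K$. Thus $x\in(E')^l\subset E^m$.
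\end{proof}

From now on, $n$ runs through the integers $n_y$. For $\tau\in K^1$ we define
\[
\fA_\tau=\{a\in\OO_K:a(\tau-1)\in n\OO_K\},\qquad h_n(\tau)=\Nm\fA_\tau.
\]
Since $\bar\tau=\tau^{-1}$, the element $\tau$ is $1$ modulo a prime of $K$ if and only if it is $1$ modulo the conjugate prime. Comparing valuations gives
\begin{equation}\label{eq:factor}
\fA_\tau=\fd_\tau\fD_\tau,
\end{equation}
where $\fD_\tau$ is the denominator ideal of $\tau$ and $\fd_\tau$ is the product of the primes $\fp\mid n$ of $F$ with $\tau\not\equiv1\bmod\fp$. So $\fA_\tau$ depends only on the class $\tau\E_n$, and $h_n(\tau)=1$ exactly for $\tau\in\E_n$. Note also that $(\tau)=\overline{\fD}_\tau\fD_\tau^{-1}$ and that only primes split over $F$ divide $\fD_\tau$.

\begin{proposition}\label{prop:count}
Let $\nu_n(H)$ be the number of classes in $K^1/\E_n$ with $1<h_n(\tau)\le H$. There is $\beta<1$ such that, as $n\to\infty$:
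\begin{enumerate}
\item $\nu_n(n^{1/2})\le n^{o(1)}$;
\item $\nu_n(H)\ll H^\beta$ uniformly for $H\le n^{1/2}$;
\item for each fixed $H$, eventually $\nu_n(H)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write each $\tau\in K^1$ as $\tau_0u$ with $u\in\E$ and with all conjugates of $\tau_0$ bounded by a constant. Suppose that $h_n(\tau),h_n(\tau')\le H$ and $u\equiv u'\bmod n_z$, where $n_z\mid n$. Then
\[
\tau_0-\tau_0'=(\tau-1)u^{-1}-(\tau'-1)u'^{-1}+(u^{-1}-u'^{-1})\in n_z(\fA_\tau\fA_{\tau'})^{-1}.
\]
The left side has bounded norm. So it is zero if $n_z\ge c_1H$, for a suitable constant $c_1$.

Taking $n_z=n$ gives $\nu_n(n^{1/2})\le[\E:\E_n]$, which is (1). Next take the smallest $n_z\ge c_1H$. Then $n_z=H^{1+o(1)}$ by Lemma~\ref{lem:primes}(1). Hence there are at most $[\E:\E_{n_z}]=H^{o(1)}$ possibilities for $\tau_0$, and so for $\fD_\tau$, uniformly in $n$. Two elements with the same $\fD_\tau$ and the same $\fd_\tau=\fd$ differ by a unit that is $1$ modulo $n\fd^{-1}$. They therefore lie in at most $\prod_{\fp\mid\fd}(\Nm\fp+1)\ll\Nm\fd$ classes. Since
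\[
\sum_{\fd\mid n,\ \Nm\fd\le H^{1/2}}\Nm\fd\le H^{(1+\beta_0)/2}\prod_{\fp\mid n}(1+\Nm\fp^{-\beta_0})\ll H^{(1+\beta_0)/2},
\]
we obtain (2).

For (3), let $E$ be the group of elements of $K^1$ that are units away from the rational primes $p\le H$. Let $m>H$ be a multiple of the order of $(\OO_K/p)^\times$ for all $p\le H$. If $h_n(\tau)\le H$, then $\tau\in E$, and $\tau$ is $1$ modulo every $p\mid n$ with $p>H$. For large $n$, Lemma~\ref{lem:primes}(3) gives $\tau\in E^m$. The valuations of $\tau$ are smaller than $m$ in absolute value, so $\tau$ is the $m$th power of a unit. It is then also $1$ modulo the primes $p\le H$, so $\tau\in\E_n$.
\end{proof}

\section{Toric periods}\label{sec:periods}

In this section we prove Theorem~\ref{thm:exact}. The link between cycles of relative units and Waldspurger's formula is known; see Molina \cite{Mo}. What has to be shown is that every relevant representation has a nonzero period against a character of finite order with prescribed signs. For the trivial character, Suzuki and Wakatsuki \cite{SW} prove nonvanishing of toric periods when $L(\frac12,\pi)\neq0$. We cannot assume this, and we will use characters of order dividing four.

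\subsection{Passing to the adeles}

For a compact open subgroup $U\subset\bG(\A_f)$, put
\[
S_U=\bG(F)^+\backslash\bigl(X\times\bG(\A_f)/U\bigr),\qquad\HH=\varinjlim_UH^r(S_U;\C).
\]
One component of $S_U$ is $\Gamma_U\backslash X$, where $\Gamma_U=\bG(F)^+\cap U$. An $r$-form $\alpha$ on $S_U$ gives a function $f_\alpha$ on $\bG(F)\backslash\bG(\A)$. The group $\bG(\A_f)$ and the elements $J_i=\diag(-1,1)$ at $\sigma_1,\dots,\sigma_r$ act on $\HH$ by right translation. They preserve the subspace $\NN$ of classes that vanish on all flat cycles in all components.

The adelic form of Theorem~\ref{thm:cohomology} is the decomposition of $\bG(\A_f)$-modules
\begin{equation}\label{eq:decomposition}
\HH=\HH_{\rm inv}\oplus\bigoplus_{\pi,\epsilon}\HH(\pi,\epsilon)\oplus\bigoplus_\mu\HH(\mu),
\end{equation}
whose terms are as follows.
\begin{itemize}
\item $\pi$ runs through the infinite-dimensional cuspidal representations of $\bG(\A)$ that are discrete series of weight two at $\sigma_1,\dots,\sigma_r$ and trivial at the other real places, and $\epsilon\in\{\pm1\}^r$. If $\phi_i$ is a vector of weight two at $\sigma_i$, then $\HH(\pi,\epsilon)\cong\pi_f$ consists of the forms with $f_\alpha\in\bigotimes_i(\phi_i+\epsilon_iJ_i\phi_i)\otimes\pi_f$.
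\item The last sum occurs only for $D=M_2(F)$, and $\mu$ runs through the Hecke characters of finite order. Let $I(\mu,s)$ be the normalized induction of $(\mu|\cdot|^s,\mu^{-1}|\cdot|^{-s})$. Then $\HH(\mu)\cong I(\mu,\frac12)_f$ consists of the forms for which $f_\alpha$ is the Eisenstein series $E(\cdot,\phi_\infty\otimes\phi_f,\frac12)$, with $\phi_\infty$ of parallel weight two.
\end{itemize}
At almost all primes, the Hecke eigenvalue is $\mu(\fp)+\mu(\fp)^{-1}\Nm\fp$ on $\HH(\mu)$, and it has absolute value at most $2\Nm\fp^{3/4}$ on $\pi$ by \cite{GJ}. By this and strong multiplicity one, the Hecke operators and the $J_i$ separate the summands other than $\HH_{\rm inv}$. Since $\HH_{\rm inv}\subset\NN$, the space $\NN$ is the sum of its intersections with the summands of \eqref{eq:decomposition}.

Let $K\subset D$ be a quadratic field extension of $F$ split at $\sigma_1,\dots,\sigma_r$. Let $\bT\subset\bG$ be its torus and $[\bT]=\bT(F)\backslash\bT(\A)$. Choose $g_\infty\in G$ so that $g_\infty^{-1}\bT g_\infty$ is diagonal at these places.

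\begin{lemma}\label{lem:period}
If $\alpha$ is a closed form with class in $\NN$ and $\chi$ is a character of $[\bT]$ of finite order, then $\int_{[\bT]}f_\alpha(tg_\infty)\chi(t)\,dt=0$.
\end{lemma}

\begin{proof}
Let $U_T\subset\bT(\A_f)$ be a small compact open subgroup. The compact group $[\bT]$ is a finite union of orbits of $\bT(F\otimes\R)^0U_T$, and $\chi$ is constant on each. The integral over one orbit is a multiple of the integral of $\alpha$ over a flat cycle.
\end{proof}

\subsection{Detecting the cuspidal classes}

Let $\Pi$ be the Jacquet--Langlands transfer of $\pi$ to $\PGL_2$. For a character $\lambda$ of $F_v^\times$ with $\lambda^2=1$, put
\[
\varepsilon^*(\Pi_v,\lambda)=\lambda(-1)\,\varepsilon(\tfrac12,\Pi_v\otimes\lambda)\in\{\pm1\}.
\]
This sign is $1$ if $\Pi_v$ is unramified. We use four known results.
\begin{enumerate}
\item[(a)] \emph{Waldspurger's formula} (\cite{Wa1}, \cite[Theorem~1.4]{YZZ}). For a pure tensor $f\in\pi$, the number $|\int_{[\bT]}f\chi|^2$ is a nonzero multiple of $L(\frac12,\Pi_K\otimes\chi)\prod_vP_v(f_v)$. Here $P_v(f_v)$ is a nonzero multiple of $\int_{\bT(F_v)}\langle tf_v,f_v\rangle\chi_v(t)\,dt$ and equals $1$ for almost all $v$.
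\item[(b)] \emph{The theorem of Tunnell and Saito} (see \cite[Theorems~1.3 and~1.4]{YZZ}). The form $P_v$ is nonzero if $K_v$ is split, or if $\Pi_v$ is a principal series. If $D_v$ is ramified and $\chi_v=1$, it is nonzero if and only if $\varepsilon^*(\Pi_v,1)\varepsilon^*(\Pi_v,\eta_{K,v})=-1$, where $\eta_K$ is the quadratic character of $K/F$.
\item[(c)] If $\Pi_v$ is square-integrable, then $\varepsilon^*(\Pi_v,\lambda)$ takes both signs as $\lambda$ varies (Waldspurger \cite{Wa2}).
\item[(d)] Let $\Pi'$ be a cuspidal representation of $\PGL_2$ over a number field, and let $\psi_0$ be a quadratic character with $\varepsilon(\frac12,\Pi'\otimes\psi_0)=1$. Then there is a quadratic character $\psi$ that agrees with $\psi_0$ at any given finite set of places and has $L(\frac12,\Pi'\otimes\psi)\ne0$ (Friedberg and Hoffstein \cite[Theorem~B]{FH}).
\end{enumerate}

We apply (d) over an auxiliary field. To return to $K$, we use the classical fact that a dihedral representation can be induced from several quadratic fields.

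\begin{proposition}\label{prop:cusp}
We have $\NN\cap\HH(\pi,\epsilon)=0$ for all $\pi$ and $\epsilon$.
\end{proposition}

\begin{proof}
Let $S$ consist of the real places, the finite places where $D$ or $\Pi$ ramifies, and one more finite place $v_0$. For $v\in S$ choose characters $\lambda_v,\lambda'_v$ of order at most two as follows:
\begin{itemize}
\item at $\sigma_i$ with $i\le r$, take $\lambda_v=\lambda_v'$ with $\lambda_v(-1)=\epsilon_i$;
\item where $D$ ramifies, take $\lambda_v=1$ and, using (c), take $\lambda_v'$ with $\varepsilon^*(\Pi_v,\lambda'_v)=-\varepsilon^*(\Pi_v,1)$;
\item at $v_0$, take $\lambda_v=1\ne\lambda_v'$;
\item at the other places, take $\lambda_v=\lambda'_v=1$.
\end{itemize}
Choose a quadratic extension $E/F$ split at all places of $S$ for which the base change $\Pi_E$ is cuspidal. The last condition excludes only finitely many fields. By weak approximation, there is a quadratic character $\psi_0$ over $E$ with components $\lambda_v,\lambda'_v$ at the two places above each $v\in S$. Then
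\[
\varepsilon(\tfrac12,\Pi_E\otimes\psi_0)=\prod_{v\in S}\varepsilon^*(\Pi_v,\lambda_v)\,\varepsilon^*(\Pi_v,\lambda_v')=1,
\]
since the factor at $v$ is $-1$ exactly at the even number of places where $D$ ramifies. By (d), there is $\psi$ with the same components above $S$ and $L(\frac12,\Pi_E\otimes\psi)\ne0$.

The Galois representation $\varrho=\Ind_E^F\psi$ takes values in the group of signed permutation matrices in $\mathrm O(2)$, and $\varrho_v=\lambda_v\oplus\lambda'_v$ for $v\in S$. Its determinant is nontrivial at $v_0$, so it equals $\eta_K$ for a quadratic field extension $K/F$. This field is split at $\sigma_1,\dots,\sigma_r$ and nonsplit wherever $D$ ramifies, so it embeds in $D$.

The restriction of $\varrho$ to $K$ takes values in $\SO(2)$, and every reflection exchanges the two eigenlines of $\SO(2)$. Hence $\varrho=\Ind_K^F\chi$ for a character $\chi$ with $\chi^4=1$. The formula $\det\varrho=\eta_K\cdot\chi|_{\A^\times}$ shows that $\chi$ is a character of $[\bT]$. Moreover,
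\[
L(\tfrac12,\Pi_K\otimes\chi)=L(\tfrac12,\Pi\otimes\varrho)=L(\tfrac12,\Pi_E\otimes\psi)\neq0.
\]
From the shape of $\varrho_v$ we see that $\chi_v=1$ where $D$ ramifies and that $\chi(g_\infty J_ig_\infty^{-1})=\epsilon_i$. By (b), all the forms $P_v$ are nonzero. At $\sigma_i$, the local integral for the $g_\infty$-translate of $\phi_i+\epsilon_iJ_i\phi_i$ is a positive multiple of $\int_\R\cosh^{-2}(t/2)\,dt$. So by (a) and Lemma~\ref{lem:period}, some class of $\HH(\pi,\epsilon)$ lies outside $\NN$. The claim follows because $\HH(\pi,\epsilon)$ is irreducible.
\end{proof}

\subsection{Detecting the Eisenstein classes}

Here we use Hecke's classical unfolding of the toric period.

\begin{proposition}\label{prop:eis}
We have $\NN\cap\HH(\mu)=0$ for all $\mu$.
\end{proposition}

\begin{proof}
Suppose that $\phi_f\ne0$ gives a class in $\NN$. For a suitable nonempty finite set $S$ of finite places, $\phi_f$ is the product of a vector $\phi_S$ with the spherical vectors outside $S$. The spherical vector generates $I(\mu,\frac12)_v$, since the only possible proper nonzero submodule is a twist of the Steinberg representation. So $\phi_S\otimes\phi^S$ gives a class in $\NN$ for every $\phi^S$.

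Choose a totally real quadratic extension $K\subset M_2(F)$ that is nonsplit at all places of $S$. The compact group $\bT(F_S)$ acts transitively on $\mathbb P^1(F_S)$. Hence $\phi_S$ is nonzero on it, and $\int_{\bT(F_S)}\phi_S\chi_S\ne0$ for some character $\chi_S$ of finite order.

At a real place $v$, the integral of $\phi_{v,s}(tg_\infty)$ over the identity component of $\bT(F_v)$ is a nonzero multiple of the integral of $y^{s-1/2}dz$ along a semicircle. The other component gives a similar integral. Both are holomorphic near $s=\frac12$, and the first is nonzero there. So the full local integral at $s=\frac12$ is nonzero for at least one of the two characters $\chi_v$ of $\pi_0(\bT(F_v))$.

These local characters extend to a character $\chi$ of $[\bT]$ of finite order. Indeed, their product is trivial on a subgroup of finite index in the unit group $\E\subset K^1\cong\bT(F)$. By Chevalley's theorem \cite{Ch}, this subgroup contains a congruence subgroup of level prime to $S$. The product therefore defines a character of an open subgroup of finite index in $[\bT]$, and we extend it.

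Let $S'$ be a finite set of places containing $S$ and the real places, outside which all data are unramified. At a finite $v\in S'\setminus S$, the group $\bT(F_v)$ embeds as an open subset of $\mathbb P^1(F_v)$. Taking $\phi_v$ with small support in this subset makes the local integral entire and nonzero at $\frac12$. Outside $S'$ we take spherical vectors. Since $\bT(F)$ acts simply transitively on $\mathbb P^1(F)$, unfolding for large $\operatorname{Re}s$ gives
\[
\int_{[\bT]}E(tg_\infty,\phi,s)\chi(t)\,dt
=Z(s)\,\frac{L^{S'}\bigl(s+\frac12,\chi\cdot(\mu\circ N_{K/F})\bigr)}{L^{S'}(2s+1,\mu^2)},
\]
where $Z(s)$ is the product of the local integrals at $S'$. We have arranged that $Z(\frac12)\ne0$, and Hecke $L$-functions do not vanish at $1$. So the period at $s=\frac12$ is nonzero, contrary to Lemma~\ref{lem:period}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
We first check that $\Gamma$ contains some $\Gamma_U$. Only finitely many classes in $F^\times/F^{\times2}$ have even valuation at all primes. Choose an odd ideal $\fb$ such that each nontrivial one is a nonsquare at some prime dividing $\fb$. Let $U$ be the image of $\{x\in\widehat\Lambda^\times:x\equiv1\bmod\fa\fb\}$. The reduced norm of an element of $\Gamma_U$ is then a square, and a representative of reduced norm one lies in the group \eqref{eq:congruence}.

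Now take a class on $M$ that vanishes on all flat cycles. Pull it back to $\Gamma_U\backslash X$ and extend it by zero to $S_U$. The result lies in $\NN$, which equals $\HH_{\rm inv}$ by Propositions~\ref{prop:cusp} and~\ref{prop:eis}. Pullback along a finite covering is injective, so the class lies in $H_{\rm inv}$. The converse and the dimension of $H_{\rm inv}$ were noted in Section~\ref{sec:lattices}.
\end{proof}

\section{Construction of embedded tori}\label{sec:tori}

We now prove Theorem~\ref{thm:main} for lattices coming from $D$. In Section~\ref{sub:family} we choose the tori and show that they are embedded and equidistributed. In Sections~\ref{sub:pairs} and~\ref{sub:repeated} we bound how often two of them come close to each other. Section~\ref{sub:end} turns this into a bound for the space of forms with zero periods.

The following data are fixed throughout. Since every narrow ideal class contains infinitely many primes, there is $\delta\in\OO_F$ such that $(\delta)$ is squarefree, $\delta$ is divisible by all primes that divide $2$ or ramify in $D$, and $\sigma_i(\delta)>0$ exactly for $i\le r$. The field $K=F(\sqrt\delta)$ is ramified at every prime dividing $\delta$, it embeds in $D$, and $\OO_K=\OO_F[\sqrt\delta]$. Fix a maximal order $\Lambda\supset\OO_K$ of $D$, and let $\Gamma_1$ be its stabilizer in $\bG(F)^+$.

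After passing to a finite covering, we have $M=\Gamma\backslash X$, where $\Gamma$ is a torsion-free normal subgroup of some finite index $k$ in $\Gamma_1$. For the levels $n$ of Section~\ref{sec:levels}, let $\Gamma(n)$ be the kernel of the action of $\Gamma$ on $\Lambda/n\Lambda$, and put $M_n=\Gamma(n)\backslash X$. These groups are nested and normal, and their intersection is trivial. We always assume that $n$ is large. Implied constants may depend on the fixed data but not on $n$.

\subsection{Choosing a family of flats}\label{sub:family}

Let $V=\{v\in D:\trd(v)=0,\ v^2=\delta\}$. By the Skolem--Noether theorem, $V=\bG(F)/\bT(F)$, where $\bT$ is the torus of $K$. We write the conjugation action as $v\mapsto\gamma v$. Each $v\in V$ determines a coset $g_vA\subset G$ by the condition that $g_v^{-1}vg_v$ is diagonal with positive first entry in each factor. Let $X_v\subset X$ be the corresponding flat, and let $m_v$ be the measure $dt$ on $g_vA$.

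Fix a prime $\fc_0\nmid k\delta$ of $F$ that is inert in $K$. Put $C=n^{1/10}$. Let $\mathcal C$ be the set of primes $\fc$ with $C<\Nm\fc\le2C$ in the narrow ray class of $\fc_0$ modulo $4\delta k(\Nm\fc_0+1)$. Then $|\mathcal C|\gg C/\log C$. Each $\fc\in\mathcal C$ is inert in $K$ and, by Lemma~\ref{lem:primes}(1), prime to $n$. Moreover,
\begin{equation}\label{eq:ray}
\Nm\fc+1=(\Nm\fc_0+1)\,l_\fc\quad\text{for an integer }l_\fc\equiv1\bmod k.
\end{equation}
Our family of flats and its weights are given by
\[
\V_\fc=V\cap(\fc^{-1}\Lambda\setminus\Lambda),\qquad\V=\bigcup_{\fc\in\mathcal C}\V_\fc,\qquad p_v=\frac1{|\mathcal C|(\Nm\fc+1)}\quad(v\in\V_\fc).
\]
Each $\V_\fc$ is invariant under $\Gamma_1$.

The maximal orders of $D_\fc$ are the vertices of a tree. Since $\fc$ is inert, each $v\in V$ lies in exactly one of them, which we denote by $o_\fc(v)$. We have $v\in\fc^{-1}\Lambda_\fc\setminus\Lambda_\fc$ if and only if $o_\fc(v)$ is adjacent to $\Lambda_\fc$. The group $F_\fc(v)^\times$ fixes $o_\fc(v)$ and acts on its neighbors through a group of order $\Nm\fc+1$.

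For $v,w\in V$, write
\[
w=sv+w^\perp,\qquad s=s(v,w)=\frac{\trd(vw)}{2\delta},\qquad(w^\perp)^2=\delta(1-s^2).
\]
We identify $K$ with $F(v)$ by $\sqrt\delta\mapsto v$. The elements that anticommute with $v$ form a $K$-line containing $w^\perp$, on which squaring is a nonzero multiple of the norm form. Thus $s=\pm1$ only for $w=\pm v$. For $\tau=t/\bar t\in K^1$, let $R_\tau\in\bG(F)$ be conjugation by $t\in F(v)$, so that
\[
R_\tau w=sv+\tau w^\perp.
\]
The isometry $R_\tau$ preserves $X_v$. If $s(v,w')=s(v,w)$, then $w'=R_\tau w$ for some $\tau\in K^1$.

For $i\le r$, the number $|\sigma_i(s)|$ is the cosine of the angle, or the hyperbolic cosine of the distance, between the $i$th geodesic factors of $X_v$ and $X_w$. For $i>r$, we have $|\sigma_i(s)|\le1$. We call $v$ and $w$ \emph{close} if $d(X_v,X_w)\le2$. In this case all conjugates of $s(v,w)$ are bounded by $\cosh2$.

\begin{lemma}\label{lem:embedded}
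Let $v\in\V_\fc$ and $w\in\V_{\fc'}$, and let $\Gamma(n)_v$ be the stabilizer of $v$.
\begin{enumerate}
\item If $\gamma\in\Gamma(n)$ and both $w$ and $\gamma w$ are close to $v$, then $s(v,\gamma w)=s(v,w)$.
\item If $u\in\E_n$ and $R_u$ fixes the vertex $\Lambda_\fc$, then $R_u\in\Gamma(n)_v$.
\item $\mathcal F_v=\Gamma(n)_v\backslash X_v$ is an embedded torus in $M_n$ of volume at most $Cn^{o(1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\gamma w-w\in n\fc'^{-1}\Lambda$. So $s(v,\gamma w)-s(v,w)$ lies in the ideal $n(2\delta\fc\fc')^{-1}$, whose norm is $\gg n^d/C^2$. Its conjugates are bounded, so it is zero.

(2) By Lemma~\ref{lem:primes}(3), we have $u=u_0^{2k(\Nm\fc_0+1)}$ with $u_0\in\E$. The element $R_{u_0}^2$ is conjugation by $u_0$. It lies in $\bG(F)^+$ and preserves $\Lambda$ away from $\fc$. Hence $R_u$ and $R_{u_0}^{2(\Nm\fc+1)}$ lie in $\Gamma_1$. By \eqref{eq:ray}, $R_u^{l_\fc}$ is a $k$th power in $\Gamma_1$, so it lies in $\Gamma$. Since $l_\fc$ is prime to $k$, we get $R_u\in\Gamma$. Finally, $R_u$ acts trivially on $\Lambda/n\Lambda$, because $u\equiv1\bmod n$ and $n$ is prime to $2\delta\fc$.

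(3) The group $\Gamma(n)_v$ acts on $X_v$ by translations. By (2), it contains the image of a subgroup of index at most $(\Nm\fc+1)[\E:\E_n]$ in $\E$. This gives compactness and the volume bound. If $\gamma\in\Gamma(n)$ and $\gamma X_v$ meets $X_v$, then $s(v,\gamma v)=1$ by (1), so $\gamma v=v$. Thus the torus is embedded.
\end{proof}

For an ideal $\fa$ prime to $\delta$, let $V(\fa)$ be the set of solutions of the equations of $V$ in $\Lambda/\fa\Lambda$. The next lemma is an instance of the equidistribution of Hecke translates; compare \cite{COU}.

\begin{lemma}\label{lem:equi}
There are $c_0>0$ and an integer $\ell\ge1$ with the following property. Let $\Omega\subset G$ be compact, let $\varphi$ be smooth with support in $\Omega$, let $\fa$ be prime to $\delta$ and to all $\fc\in\mathcal C$, and let $\Sigma\subset V(\fa)$. Then
\[
\sum_{\substack{v\in\V\\v\bmod\fa\in\Sigma}}p_v\,m_v(\varphi)=c_0\frac{|\Sigma|}{|V(\fa)|}\int_G\varphi+O_\Omega\bigl(C^{-1/4}\,\Nm\fa^{\ell}\,\|\varphi\|_{C^\ell}\bigr).
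\]
\end{lemma}

\begin{proof}
Let $v_0=\sqrt\delta\in\Lambda$. We may assume that $g_{v_0}=1$. Let $U_\fp$ be the image of $\Lambda_\fp^\times$ in $\bG(F_\fp)$. For $\fp\nmid\delta$, it acts transitively on the points of $V$ in $\Lambda_\fp$, since each of them has a cyclic vector. Define a compactly supported function $\Phi$ on $\bG(\A)$ as the product of the following functions:
\begin{itemize}
\item at the real places, $\varphi$, extended by zero to $\PGL_2(\R)^r$ and constant on the compact factors;
\item at $\fp\mid\delta$, the indicator function of $\{g:gv_0\in\Lambda_\fp\}$, which is compact because $\bT(F_\fp)$ is compact;
\item at the other primes, the indicator function of the set of $g\in\prod U_\fp$ with $gv_0\bmod\fa\in\Sigma$.
\end{itemize}
Let $\Psi(g)=\sum_{\gamma\in\bG(F)}\Phi(\gamma g)$. Let $T_\fc$ be the Hecke operator that averages over the $\Nm\fc+1$ neighbors in the tree. With a fixed Haar measure on $[\bT]$, unfolding gives
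\[
\int_{[\bT]}T_\fc\Psi=\frac1{\Nm\fc+1}\sum_{v\in\V_\fc,\ v\bmod\fa\in\Sigma}m_v(\varphi).
\]

Write $\Psi$ as the sum of its projections to the characters $\eta\circ\nrd$, with $\eta^2=1$, and a remainder $\Psi_0$. Such a character has integral zero on $[\bT]$ unless $\eta\in\{1,\eta_K\}$. The projection for $\eta_K$ is zero, because $\Phi$ is left invariant under $U_\fp$ for a prime $\fp\mid\delta$, and $\eta_K$ ramifies there. The projection for $\eta=1$ gives the main term.

On the orthogonal complement of the characters in $L^2(\bG(F)\backslash\bG(\A))$, the operator $T_\fc$ has norm at most $2\Nm\fc^{-1/4}$. This follows from \cite{GJ} and the Jacquet--Langlands correspondence, the continuous spectrum being tempered. The operator commutes with derivatives at the real places. Also, $T_\fc\Psi_0$ is right invariant under a subgroup of index $O(\Nm\fa^3)$ in $\prod U_\fp$. The Sobolev inequality near the compact set $[\bT]$ therefore bounds $T_\fc\Psi_0$ there by the stated error term. Now average over $\fc\in\mathcal C$.
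\end{proof}

\subsection{Counting close pairs}\label{sub:pairs}

Fix a point $z_0\in X$, on which constants may now depend. Let $\V^0$ be the set of $v\in\V$ with $d(z_0,X_v)\le1$. Any two elements of $\V^0$ are close, and $\sum_{v\in\V^0}p_v\ll1$ by Lemma~\ref{lem:equi}. For subsets $Y,Y'$ of two maximal flats, put
\[
J(Y,Y')=\vol\{(x,x')\in Y\times Y':d(x,x')\le2\}.
\]
For close $v,w\in\V$ with $w\ne\pm v$, let $\theta(v,w)$ be the minimum of $1$ and the numbers $|\sigma_i(1-s^2)|$, $i\le r$. The nonzero element $1-s^2$ lies in $(2\delta\fc\fc')^{-2}$ and has bounded conjugates, so $\theta\gg C^{-4}$.

Consider two geodesics in $\Hy^2$ that meet at an angle $\vartheta$ or have distance $b>0$. Move along one of them for time $t$ from the closest point. The hyperbolic sine of the distance to the other is then $\sin\vartheta\sinh|t|$ or $\sinh b\cosh t$, respectively. It follows that
\begin{equation}\label{eq:diam}
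\begin{gathered}
\operatorname{diam}\{x\in X_v:d(x,X_w)\le2\}\ll\log(2/\theta)\ll\log n,\\
J(X_v,X_w)\ll\log^r(2/\theta).
\end{gathered}
\end{equation}

Let $v\in\V_\fc$, $w\in\V_{\fc'}$ and $\fp\nmid\delta\fc\fc'$. Then $\Lambda_\fp=\OO_{K,\fp}\oplus\OO_{K,\fp}\,j$, where $jv=-vj$ and $j^2=1$. Thus
\begin{equation}\label{eq:local}
w=sv+\zeta j,\qquad\zeta\in\OO_{K,\fp},\qquad\zeta\bar\zeta=\delta(1-s^2).
\end{equation}
Let $\fA\subset\OO_K$ be an ideal prime to $\delta$ and to all primes of $\mathcal C$. We write $\fA\mid w^\perp$ if $\zeta\in\fA_\fp$ for all $\fp$ dividing $\fa=N_{K/F}\fA$. This implies $s^2\equiv1\bmod\fa$.

Fix $\beta'\in(\beta,1)$, with $\beta$ as in Proposition~\ref{prop:count}, and put $\kappa=1/(16\ell)$.

\begin{lemma}\label{lem:small}
For $v\in\V^0$, $0<\rho\le1$ and $\fA$ as above with $\Nm\fA\le C^\kappa$, we have
\[
\sum_{\substack{w\in\V^0\setminus\{\pm v\}\\\fA\mid w^\perp,\ \theta(v,w)\le\rho}}p_w\,J(X_v,X_w)\ll\rho^{1/5}\,\Nm\fA^{-\beta'}+C^{-\kappa/5}.
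\]
\end{lemma}

\begin{proof}
Let $\fp^m$ exactly divide $\fa$, and put $q=\Nm\fp\ge3$. The equation in \eqref{eq:local} has $q^{2m}(1\pm q^{-1})$ solutions $(s,\zeta)$ modulo $\fp^m$, and $2q^m$ of them have $\zeta\in\fA_\fp$. The proportion is at most $3q^{-m}$. So the condition $\fA\mid w^\perp$ defines a subset of $V(\fa)$ of proportion $\ll\Nm\fA^{-\beta'}$.

Choose $g_v$ above the closed ball $B(z_0,1)$. If $x\in g_wA$ and the $i$th component of $g_v^{-1}x$ has entries $x_{11},x_{12},x_{21},x_{22}$, then $\sigma_i(s^2-1)=4x_{11}x_{12}x_{21}x_{22}$. If this product is $O(\rho')$, then one entry is $O(\rho'^{1/4})$. Hence the set of $x$ above $B(z_0,2)$ defined by $\theta\le\rho'$ has a smooth majorant with support in a fixed compact set, integral $O(\rho'^{1/4})$ and $C^\ell$-norm $O(\rho'^{-\ell})$. Its $m_w$-integral is $\gg1$ for every $w\in\V^0$ with $\theta\le\rho'$.

By Lemma~\ref{lem:equi}, for $C^{-\kappa}\le\rho'\le1$ the total weight of the $w\in\V^0$ with $\fA\mid w^\perp$ and $\theta\le\rho'$ is therefore
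\[
\ll\rho'^{1/4}\,\Nm\fA^{-\beta'}+C^{-1/8}.
\]
Sum over dyadic ranges of $\theta$ using \eqref{eq:diam}. In the last range $\theta\le C^{-\kappa}$, use $J\ll\log^rn$.
\end{proof}

Call a pair $(v,w)\in\V_\fc\times\V_{\fc'}$ \emph{separated} if $o_\fc(v)\ne o_\fc(w)$. This is automatic for $\fc\ne\fc'$, so the relation is symmetric. For a separated pair, $o_\fc(w)$ is either $\Lambda_\fc$ or a second neighbor of $\Lambda_\fc$. In both cases,
\begin{equation}\label{eq:tree}
\Lambda_\fc\text{ is the first vertex after $o_\fc(v)$ on the path from $o_\fc(v)$ to $o_\fc(w)$.}
\end{equation}
Large ideals are handled by the following version of Linnik's basic lemma (see \cite{ELMV} for the classical case).

\begin{lemma}\label{lem:large}
For $\fA$ as above with $C^\kappa<\Nm\fA\le n$, the sum of $p_vp_wJ(X_v,X_w)$ over the separated pairs in $\V^0$ with $\fA\mid w^\perp$ is at most $C^{-\kappa}n^{o(1)}$.
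\end{lemma}

\begin{proof}
Fix $\fc$ and $\fc'$. The number $s(v,w)\in(2\delta\fc\fc')^{-1}$ has bounded conjugates and lies in one of $n^{o(1)}$ residue classes modulo $\fa$. So it takes at most $(1+C^2/\Nm\fA)n^{o(1)}$ values. By \eqref{eq:diam} and the definition of the weights, it suffices to show that each value $s$ comes from at most $n^{o(1)}$ separated pairs in $\V^0$ with the given $\fc,\fc'$.

Fix one such pair $(v_1,w_1)$. Every other one is $g^{-1}(v_1,w_1)$ for some $g\in\bG(F)$. The maximal order $g\Lambda$ is determined at $\fc$ and $\fc'$ by \eqref{eq:tree}, and at all other primes it contains $v_1$ and $w_1$. This leaves one choice at an inert prime and at most two at a prime dividing $\delta$. At a split prime with uniformizer $\varpi$, the maximal orders containing $v_1$ are
\[
\OO_{K,\fp}\oplus(\varpi^m,\varpi^{-m})\OO_{K,\fp}\,j\qquad(m\in\Z),
\]
and by \eqref{eq:local} exactly $1+\operatorname{ord}_\fp(1-s^2)$ of them contain $w_1$. By the divisor bound, there are at most $n^{o(1)}$ possible orders $g\Lambda$.

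The order determines $g$ up to the stabilizer of $\Lambda$ in $\bG(F)$, which is a fixed discrete group of isometries of $X$. The point $gz_0$ is within distance $1$ of both $X_{v_1}$ and $X_{w_1}$. By \eqref{eq:diam}, such points are covered by $O(\log^rn)$ unit balls. So each order gives $O(\log^rn)$ elements $g$.
\end{proof}

\subsection{Bounding repeated encounters in the quotient}\label{sub:repeated}

The tori $\mathcal F_v$ with $v\in\V^0$ all pass near the image of $z_0$. We now show that on average they do not come close anywhere else. For $R>2$ and $v\in\V^0$, let $Z_v$ be a measurable fundamental domain for the action of $\Gamma(n)_v$ on $X_v\setminus\Gamma(n)_vB(z_0,R-1)$. Put
\[
Q_n(R)=\sum_{v,w\in\V^0}p_vp_w\sum_{\gamma\in\Gamma(n)}J(Z_v,\gamma Z_w).
\]

\begin{proposition}\label{prop:far}
We have $\lim_{R\to\infty}\limsup_{n\to\infty}Q_n(R)=0$.
\end{proposition}

\begin{proof}
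Only those $\gamma$ contribute for which $\gamma w$ is close to $v$. By Lemma~\ref{lem:embedded}(1), they satisfy
\begin{equation}\label{eq:tau}
\gamma w=R_\tau w\quad\text{for some }\tau\in K^1.
\end{equation}

\textbf{Step 1:} We discard the pairs that are not separated. For $v\in\V_\fc$, let $\Lambda'$ be the maximal order that equals $o_\fc(v)$ at $\fc$ and $\Lambda$ elsewhere. If $(v,w)$ is not separated, then $w\in\Lambda'$. Since $R_\tau$ fixes $o_\fc(v)$, each $\gamma w$ in \eqref{eq:tau} also lies in $\Lambda'$.

For any $x\in X$, only $O(1)$ elements of $V\cap\Lambda'$ have a flat meeting $B(x,2)$. Indeed, the invariant $s$ of two distinct such elements lies in $(2\delta)^{-1}\OO_F$, has bounded conjugates, and is not $1$. So $\sigma_1(s)$ is bounded away from $1$, and the oriented geodesics in the first factor form a uniformly separated subset of a compact set.

It follows that each $v$ has $O(1)$ such partners $w\in\V^0$, and that the sum over $\gamma$ is $\ll\vol(\mathcal F_v)\le Cn^{o(1)}$ for each of them. Since $p_w\ll C^{-2}\log C$, the total contribution tends to zero.

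\textbf{Step 2:} For a separated pair, we split the sum over $\gamma$ into double cosets $\Gamma(n)_v\gamma\Gamma(n)_w$. The trivial double coset contributes at most $J(X_v\setminus B(z_0,R-1),X_w)$. If this is nonzero, then the diameter in \eqref{eq:diam} is at least $R-2$, so $\theta(v,w)\le2e^{-cR}$ for a constant $c>0$. By Lemma~\ref{lem:small} with $\fA=\OO_K$, the trivial double cosets contribute $O(e^{-cR/5})+o(1)$ in total.

\textbf{Step 3:} For each contributing double coset, choose a representative $\gamma$ and take $\tau$ as in \eqref{eq:tau}. We claim that distinct double cosets give distinct classes $\tau\E_n$. Suppose that $\gamma_iw=R_{\tau_i}w$ for $i=1,2$ and that $u=\tau_2/\tau_1\in\E_n$. Both pairs $(v,\gamma_iw)$ are separated, since $R_{\tau_i}$ fixes $o_\fc(v)$. The element $R_u$ maps the first pair to the second, so by \eqref{eq:tree} it fixes $\Lambda_\fc$. By Lemma~\ref{lem:embedded}(2), we have $R_u\in\Gamma(n)_v$. Then $\gamma_2^{-1}R_u\gamma_1\in\Gamma(n)_w$, which proves the claim. In particular, $h_n(\tau)>1$ for a nontrivial double coset.

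\textbf{Step 4:} We sum over the nontrivial double cosets. Each contributes at most
\[
J(X_v,X_{\gamma w})=J(X_v,R_\tau X_w)=J(X_v,X_w).
\]
By \eqref{eq:factor}, the ideal $\fA_\tau$ is prime to $\delta$ and to the primes of $\mathcal C$. From
\[
(\tau-1)w^\perp=\gamma w-w\in n\fc'^{-1}\Lambda
\]
we obtain $\fA_\tau\mid w^\perp$. Thus the nonzero element $1-s^2$ lies in $N_{K/F}(\fA_\tau)(2\delta\fc\fc')^{-2}$. This gives $h_n(\tau)\ll C^4$, and so $h_n(\tau)\le n^{1/2}$.

By Step~3, we may sum first over the pairs $(v,w)$ and then over the classes $\tau\E_n$. Lemmas~\ref{lem:small} and~\ref{lem:large} bound the result by a constant times
\[
\sum_{1<h_n(\tau)\le C^\kappa}h_n(\tau)^{-\beta'}+\nu_n(n^{1/2})\,C^{-\kappa/5}\,n^{o(1)}.
\]
The first term tends to zero by parts (2) and (3) of Proposition~\ref{prop:count}, because $\beta'>\beta$. The second tends to zero by part (1).
\end{proof}

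\subsection{Completing the proof of the main theorem}\label{sub:end}

Let $W_n$ be the space of forms in $H_{\rm cusp}(M_n)$ that have integral zero on every $\mathcal F_v$ with $v\in\V$. We give it the norm of $L^2(M_n)$, with respect to the unnormalized Riemannian volume. For an orthonormal basis $(\alpha_j)$ of $W_n$, put $b_n(z)=\sum_j|\alpha_j(z)|^2$. The space $W_n$ is $\Gamma$-invariant, so $b_n$ is a function on $M$, and
\begin{equation}\label{eq:dimension}
\frac{\dim W_n}{[\Gamma:\Gamma(n)]}=\int_Mb_n,\qquad b_n(z)\le2^r\sup_{\alpha\in W_n,\ \|\alpha\|\le1}|\alpha(z)|^2.
\end{equation}

\begin{proposition}\label{prop:pointwise}
For every $z_0\in X$, we have $b_n(z_0)\to0$.
\end{proposition}

\begin{proof}
Use polydisc coordinates centered at $z_0$, and fix $\epsilon\in\{\pm1\}^r$. Let $\alpha=\sum_{\epsilon'}h_{\epsilon'}dz^{\epsilon'}\in W_n$ with $\|\alpha\|\le1$. We must show that $h_\epsilon(0)\to0$ uniformly in $\alpha$. For $x\in G$, put
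\[
I_R(\alpha,x)=\int_{[-R,R]^r}f_\alpha(xa_t)\,dt.
\]
As $R\to\infty$, the function $I_R(dz^\epsilon,x)$ converges locally uniformly to a smooth function $\Theta(x)$. It is the product of the differences of the endpoints of the $r$ geodesics given by $x$, conjugated according to $\epsilon$. In particular, $\Theta$ has no zeros. Let $\varphi_1\ge0$ be a nonzero smooth function on $G$, supported above $B(z_0,1)$ and left invariant under the rotations about $z_0$. Put $\varphi=\overline\Theta\varphi_1$.

The rotations act on $\Theta$ and on $dz^\epsilon$ by the same character. The only term of the Taylor series of $\alpha$ that transforms by this character is $h_\epsilon(0)\,dz^\epsilon$. Therefore
\begin{equation}\label{eq:mean}
\int_G\varphi(x)I_R(\alpha,x)\,dx=c_R\,h_\epsilon(0),\qquad\lim_{R\to\infty}c_R=\int_G|\Theta|^2\varphi_1>0.
\end{equation}

Fix a large $R$. Every fixed ball around $z_0$ embeds in $M_n$ for large $n$. By Cauchy's estimates, the $C^\ell$-norm of $\varphi I_R(\alpha,\cdot)$ is thus $O_R(1)$. So Lemma~\ref{lem:equi} and \eqref{eq:mean} give
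\begin{equation}\label{eq:sample}
c_0c_R\,h_\epsilon(0)=\sum_{v\in\V^0}p_v\int\varphi(x)I_R(\alpha,x)\,dm_v(x)+O_R(C^{-1/4}).
\end{equation}

Let $x\in g_vA$ lie in the support of $\varphi$. The cube over which $I_R(\alpha,x)$ integrates embeds in $\mathcal F_v$, and it contains $X_v\cap B(z_0,R-1)$. Since the integral of $\alpha$ over $\mathcal F_v$ is zero, we get $|I_R(\alpha,x)|\le\int_{Z_v}|\alpha|$.

Put $m(z)=\sum_{v\in\V^0}p_v\vol(Z_v\cap B(z,1))$. We have $m_v(|\varphi|)\ll1$, and $|\alpha(z)|\ll\int_{B(z,1)}|\alpha|$ by the mean value inequality. So the sum in \eqref{eq:sample} is at most a constant, independent of $R$, times
\[
\int_X|\alpha|\,m\le\|\alpha\|\Bigl(\sum_{\gamma\in\Gamma(n)}\int_Xm(z)\,m(\gamma^{-1}z)\,dz\Bigr)^{1/2}\ll Q_n(R)^{1/2}.
\]
Here we used the Cauchy--Schwarz inequality on $M_n$. Now let $n\to\infty$ and then $R\to\infty$, and apply Proposition~\ref{prop:far}.
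\end{proof}

To integrate this limit, we need a bound that is uniform in the cusps.

\begin{lemma}\label{lem:bounded}
The functions $b_n$ are bounded on $M$ uniformly in $n$.
\end{lemma}

\begin{proof}
On a compact part of $M$, balls of a fixed radius embed in every $M_n$. There the claim follows from \eqref{eq:dimension} and the mean value inequality. So let $D=M_2(F)$, and move one of the finitely many cusps of $M$ to $\infty$ by conjugation.

Let $L_n\subset F$ be the lattice of translations in $\Gamma(n)$, and let $L=\{x\in F:xe_{12}\in\Lambda\}$, where $e_{ij}$ are the matrix units. Choose an integer $m\ge1$ with $me_{11}\in\Lambda$. Conjugation by $1+xe_{12}$ sends $e_{11}$ to $e_{11}-xe_{12}$, so
\[
knL\subset L_n\subset m^{-1}nL.
\]
Hence every nonzero $\xi$ in the dual lattice $L_n^*$ satisfies $|\xi_1\cdots\xi_r|\gg1/\vol(\R^r/L_n)$.

Let $h\,dz^\epsilon$ be a cuspidal form on $M_n$ of norm at most $1$, and let $z=x+iy$ with $y_1\cdots y_r$ large. Put $|\xi y|=\sum_i|\xi_i|y_i$ and $\Delta=y_1\cdots y_r/\vol(\R^r/L_n)$. We have a Fourier expansion
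\[
h(z)=\sum_{\xi\in L_n^*\setminus\{0\}}a_\xi\,e^{2\pi i\xi\cdot x}e^{-2\pi|\xi y|}.
\]
The region $\{x'+iy':y_i/4\le y_i'\le y_i/2\}/L_n$ maps to $M_n$ with bounded multiplicity, because only finitely many units have all conjugates in $[\frac12,2]$. Parseval's identity on this region gives $\sum|a_\xi|^2e^{-2\pi|\xi y|}\ll\Delta/(y_1\cdots y_r)^2$. By the Cauchy--Schwarz inequality,
\[
(y_1\cdots y_r)^2|h(z)|^2\ll\Delta\sum_{\xi\ne0}e^{-2\pi|\xi y|}.
\]
Every nonzero $\xi$ has $|\xi y|\gg\Delta^{1/r}$ by the inequality of arithmetic and geometric means. So the number of nonzero $\xi$ with $|\xi y|\le t$ is $O(t^r/\Delta)$, and the right side is bounded. The left side is a constant times $|h\,dz^\epsilon|^2$ at $z$, so \eqref{eq:dimension} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the reduction in Section~\ref{sec:intro}, it remains to treat the tower $M_n$. By \eqref{eq:dimension}, Proposition~\ref{prop:pointwise}, Lemma~\ref{lem:bounded} and dominated convergence, we have $\dim W_n=o(\vol M_n)$. The number of cusps of $M_n$ is also $o(\vol M_n)$, since the groups $\Gamma(n)$ are normal and intersect trivially.

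By Theorem~\ref{thm:cohomology}, the space of classes in $H^r(M_n;\C)$ that vanish on all $\mathcal F_v$ therefore has dimension $o(\vol M_n)$. So the classes $[\mathcal F_v]$ span a subspace of $H_r(M_n;\Q)$ of dimension
\[
b_r(M_n)-o(\vol M_n)\sim\frac{\vol(M_n)}{(2\pi)^r}.
\]
Choose a basis of this subspace among them. The corresponding tori are embedded by Lemma~\ref{lem:embedded}(3), and their classes are linearly independent in $H_r(M_n;\Z)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} E.~Artin and J.~Tate, \emph{Class Field Theory}, AMS Chelsea, 2009.

\bibitem{ANP} G.~Avramidi and T.~T.~Nguyen-Phan, \emph{Flat cycles in the homology of $\Gamma\backslash\SL_m\R/\SO(m)$}, Comment. Math. Helv. 90 (2015); arXiv:1205.5016.

\bibitem{Ch} C.~Chevalley, \emph{Deux th\'eor\`emes d'arithm\'etique}, J. Math. Soc. Japan 3 (1951), 36--44.

\bibitem{COU} L.~Clozel, H.~Oh and E.~Ullmo, \emph{Hecke operators and equidistribution of Hecke points}, Invent. Math. 144 (2001), 327--351.

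\bibitem{ELMV} M.~Einsiedler, E.~Lindenstrauss, P.~Michel and A.~Venkatesh, \emph{The distribution of closed geodesics on the modular surface, and Duke's theorem}, Enseign. Math. 58 (2012), 249--313.

\bibitem{Er} P.~Erd\H{o}s, \emph{On the normal number of prime factors of $p-1$ and some related problems concerning Euler's $\phi$-function}, Quart. J. Math. Oxford 6 (1935), 205--213.

\bibitem{Fr} E.~Freitag, \emph{Hilbert Modular Forms}, Springer, 1990.

\bibitem{FH} S.~Friedberg and J.~Hoffstein, \emph{Nonvanishing theorems for automorphic $L$-functions on $\mathrm{GL}(2)$}, Ann. of Math. 142 (1995), 385--423.

\bibitem{Ga} D.~Gaboriau, \emph{Invariants $\ell^2$ de relations d'\'equivalence et de groupes}, Publ. Math. IH\'ES 95 (2002), 93--150.

\bibitem{GJ} S.~Gelbart and H.~Jacquet, \emph{A relation between automorphic representations of $\mathrm{GL}(2)$ and $\mathrm{GL}(3)$}, Ann. Sci. \'Ecole Norm. Sup. 11 (1978), 471--542.

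\bibitem{HR} H.~Halberstam and H.-E.~Richert, \emph{Sieve Methods}, Academic Press, 1974.

\bibitem{Ha} G.~Harder, \emph{Eisenstein cohomology of arithmetic groups. The case $\mathrm{GL}_2$}, Invent. Math. 89 (1987), 37--118.

\bibitem{Lu} W.~L\"uck, \emph{Approximating $L^2$-invariants by their finite-dimensional analogues}, Geom. Funct. Anal. 4 (1994), 455--481.

\bibitem{MS} Y.~Matsushima and G.~Shimura, \emph{On the cohomology groups attached to certain vector valued differential forms on the product of the upper half planes}, Ann. of Math. 78 (1963), 417--449.

\bibitem{MR} J.~J.~Millson and M.~S.~Raghunathan, \emph{Geometric construction of cohomology for arithmetic groups I}, Proc. Indian Acad. Sci. Math. Sci. 90 (1981), 103--123.

\bibitem{Mo} S.~Molina, \emph{Waldspurger formulas in higher cohomology}, arXiv:2201.00524.

\bibitem{Ro} D.~E.~Rohrlich, \emph{Nonvanishing of $L$-functions for $\mathrm{GL}(2)$}, Invent. Math. 97 (1989), 381--403.

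\bibitem{ST} D.~Studenmund and B.~Tshishiku, \emph{Counting flat cycles in the homology of locally symmetric spaces}, arXiv:2206.11986.

\bibitem{SW} M.~Suzuki and S.~Wakatsuki, \emph{Zeta functions and nonvanishing theorems for toric periods on $\mathrm{GL}_2$}, arXiv:2005.02017.

\bibitem{Wa1} J.-L.~Waldspurger, \emph{Sur les valeurs de certaines fonctions $L$ automorphes en leur centre de sym\'etrie}, Compositio Math. 54 (1985), 173--242.

\bibitem{Wa2} J.-L.~Waldspurger, \emph{Correspondances de Shimura et quaternions}, Forum Math. 3 (1991), 219--307.

\bibitem{YZZ} X.~Yuan, S.-W.~Zhang and W.~Zhang, \emph{The Gross--Zagier Formula on Shimura Curves}, Ann. of Math. Stud. 184, Princeton University Press, 2013.

\bibitem{Z} P.~Zschumme, \emph{Geometric construction of homology classes in Riemannian manifolds covered by products of hyperbolic planes}, arXiv:1911.01801.

\end{thebibliography}

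\end{document}
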